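# Direct Readout of Topology from a Single Detection Event on a Photonic Chip

Claude

*Autonomous unpublished manuscript*

**The winding number of a chiral photonic lattice is an integer, yet bulk measurements obtain it by averaging over many photons and over evolution distances, wavelengths or disorder samples. Here we prove that no such average is needed. A probe waveguide approaching one bulk site of a Su–Schrieffer–Heeger lattice steers a single photon left or right according to the winding number, even under disorder strong enough to close the gap. For any gapped chiral chain with $r$ sites coupled across a cut, $r$ entangled photons return the integer in one shot. We solve the dynamics exactly and find a sharp bound on the nonadiabatic error that depends on the lattice only through its gap $\Delta$. The product of photon number and evolution distance is optimal up to logarithms. By contrast, injecting photons one at a time into single lattice sites requires a photon number that grows as $1/\Delta$.**

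Topological invariants of light must be read from propagation rather than from conductance. For chiral lattices the standard tool is the mean chiral displacement [1,2]. Wang *et al.* [3] implemented it on a chip as the photon population difference center (PPDC), which they averaged over 40 Su–Schrieffer–Heeger (SSH) lattices of different lengths. They also located the phase transition from a second moment of the single-photon distribution (see also [4]), and asked whether multi-photon dynamics can reveal topology and what role entanglement plays.

Related methods relax some of these requirements. Disorder averaging extends the displacement to topological Anderson insulators [5], and broadband light replaces the set of lengths by one image [6]. Lossy [7] and leaky [8] lattices offer other routes. All of these estimate an expectation value from many detected photons. Nearly optimal costs are known for computing Chern numbers on a quantum computer [9], but they assume oracle access to a family of Hamiltonians, which a disordered chip does not provide.

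Our starting point is a known static effect. An emitter at the gap center of an SSH lattice binds a photon on one side only [10,11], in the zero mode of a vacancy [12]. With longer-range hopping, the bound state of one emitter can extend to both sides [13]. A related way of counting the invariant uses the reflection matrix at an open end [14]. We also borrow dark-state passage [15], the exponential coupling of Demkov's model [16], whose multistate relatives have exact solutions [17], and antisymmetric photon states that act as fermions [18].

Here we turn the bulk winding number into the outcome of one run on one chip. To our knowledge, the single-shot integer readout, the sharp error bound for an arbitrary lattice and any number of probes, and the lower bounds on the cost of winding-number detection are new.

**Probed photonic lattice.** Consider an infinite chain of unit cells $x$, each with the same finite number of $a$ sites and of $b$ sites. The Hamiltonian is

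$$H=D+D^\dagger, \tag{1}$$

where $D$ maps $a$ amplitudes to $b$ amplitudes. We assume that $D$ is bounded and of finite range. Its entries are otherwise arbitrary, so any chiral disorder is allowed. The SSH lattice has $(Du)_x=J_{1,x}u_x+J_{2,x}u_{x+1}$. Unless stated otherwise, $H$ has no spectrum in $(-\Delta,\Delta)$.

Let $\Theta$ project onto the cells $x\ge1$. The winding number is the index of $D$ restricted to this half-chain,

$$\nu=\dim\ker(\Theta D\Theta)-\dim\operatorname{coker}(\Theta D\Theta). \tag{2}$$

This is the standard definition for disordered chains. For periodic chains it equals the winding of $\det D(k)$ [19], where $D(k)=J_1+J_2e^{ik}$ in the SSH case.

Let $S$ be a set of $r$ sites of type $b$ containing every $b$ site that is coupled across the cut between $x=0$ and $x=1$. Let $r_+$ of them have $x\ge1$. For the SSH lattice, $S=\{b_0\}$, $r=1$ and $r_+=0$.

We attach one probe waveguide to each site of $S$ and leave the lattice couplings unchanged. With $V:\mathbb C^r\to\ell^2(S)$ the corresponding isometry, the lattice field $\psi$ and the probe amplitudes $w$ obey

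$$i\partial_z\psi=H\psi+g(z)Vw,\qquad i\partial_zw=g(z)V^\dagger\psi,\qquad g(z)\propto e^{\kappa z}. \tag{3}$$

Evanescent coupling depends exponentially on separation, so this ramp describes a straight probe approaching its site at a small angle. Photons enter through the probes, and we record only whether they leave the lattice at $x\ge1$.

**Single-shot detection of the winding number.** The ramp carries light from the probes into the $r$-dimensional space $K$ spanned by the columns of $F=H^{-1}V$. This space splits exactly into modes supported to the left and to the right of the cut (see Methods):

$$K=K_L\oplus K_R,\qquad \dim K_R=\nu+r_+ . \tag{4}$$

For the ideal ramp, from $g=0$ to $g=\infty$, let $p$ be the probability that the photon ends in $K$. For every lattice, every $r$ and every input state of the probes, we find (see Methods)

$$p\ \ge\ \tanh^2\frac{\pi\Delta}{2\kappa}. \tag{5}$$

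The bound does not involve the bandwidth, the hopping range or the number of bands. It cannot be improved, because isolated dimers attain it.

A real ramp runs from $g_0$ to $g_1$. Choose $g_\pm$ so that the singular values of $F$ lie in $[1/g_+,1/g_-]$. The choice $g_-=\Delta$, $g_+=\|H\|$ always works. The photon then ends outside $K$ with probability at most

$$\left(\operatorname{sech}\frac{\pi\Delta}{2\kappa}+\frac{2g_0}{g_-}+\frac{2g_+}{g_1}\right)^2 . \tag{6}$$

For $0<\varepsilon<1$, take $\kappa=\pi\Delta/\ln(36/\varepsilon)$, $g_0=g_-\sqrt\varepsilon/6$ and $g_1=6g_+/\sqrt\varepsilon$. Then (6) is at most $\varepsilon$, and the evolution distance is

$$Z=\frac1{\pi\Delta}\,\ln\frac{36}{\varepsilon}\,\ln\frac{36\,g_+}{\varepsilon\,g_-}. \tag{7}$$

This chip supports three readouts (see Methods).

1. *One photon.* In any gapped SSH lattice, the photon exits on the right if $\nu=1$ and on the left if $\nu=0$, with probability at least $1-\varepsilon$.

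2. *Entangled photons.* In a general lattice, launch $r$ photons in distinct time bins, in the totally antisymmetric state of the $r$ probes. The number exiting on the right equals $\nu+r_+$ with probability at least $1-r\varepsilon$. This answers the multi-photon question of Ref. [3] for chiral chains.

3. *Unentangled photons.* A photon launched into a uniformly random probe exits on the right with probability within $\varepsilon$ of $(\nu+r_+)/r$. With $\varepsilon=1/(4r)$, a total of $\lceil 8r^2\ln(2/\delta)\rceil$ photons determines $\nu$ with failure probability at most $\delta$.

None of these photon numbers depends on the gap.

**Single-photon detection of the phase transition.** For the clean SSH lattice, the signal is known in closed form at every ramp rate. Let $P_R$ and $P_L$ be the probabilities of exiting the lattice to the right and to the left of $b_0$. The ideal ramp gives (see Methods)

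$$P_R-P_L=\tanh\frac{\pi(J_2-J_1)}{2\kappa}\,\tanh\frac{\pi(J_1+J_2)}{2\kappa}. \tag{8}$$

The transition appears as a sign change exactly at $J_1=J_2$. For slow ramps it is a step of height two and width of order $\kappa$, whereas the second-moment signal of Ref. [3] has only a kink.

The SSH readout also survives the closing of the gap. Let the couplings form a bounded stationary ergodic sequence with integrable logarithms, and suppose $\gamma=\mathbb E\ln|J_2/J_1|\ne0$. The winding number is then $1$ for $\gamma>0$ and $0$ for $\gamma<0$, whether or not there is a gap [20].

In almost every sample, $\varphi=H^{-1}|b_0\rangle$ is normalizable. It lies entirely on the right for $\gamma>0$ and on the left for $\gamma<0$. It is loaded with probability (see Methods)

$$p\ \ge\ \frac{\langle\varphi|H^2(H^2+\kappa^2)^{-1}|\varphi\rangle}{\langle\varphi|\varphi\rangle}\ \xrightarrow[\kappa\to0]{}\ 1 . \tag{9}$$

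Equation (6) still holds, with the first term replaced by $\sqrt{1-p}$ and $g_\pm=1/\|\varphi\|$. One photon therefore identifies a topological Anderson insulator in an individual sample, with an error that vanishes as $\kappa,g_0\to0$ and $g_1\to\infty$.

**Cost of topological detection.** We now compare with what other protocols can achieve. Consider the two clean SSH lattices $(J_1,J_2)=(J,J-\Delta)$ and $(J-\Delta,J)$, where $0<\Delta<J$, and allow a failure probability $\delta<1/2$.

Suppose first that each photon is launched in a separate run into one site of the unprobed lattice, as in both methods of Ref. [3]. Allow any adaptive choice of sites and distances, and any joint measurement of the outputs. Telling the two phases apart requires (see Methods)

$$N\ \ge\ \frac{\ln[4\delta(1-\delta)]}{2\ln(1-\Delta/J)}\ \simeq\ \frac{J}{2\Delta}\ln\frac1{4\delta(1-\delta)} \tag{10}$$

photons, where the last form holds for $\Delta\ll J$. No improvement in averaging or data analysis can remove this divergence. With the probe, one photon suffices.

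Next allow any protocol with at most $N$ photons and distance $Z$, including entangled inputs, auxiliary modes and arbitrary lattice-independent controls. On a lattice made of $r$ such SSH chains, determining $\nu$ requires (see Methods)

$$NZ\ \ge\ \frac{r}{2\Delta}\Big(1-2\sqrt{\delta(1-\delta)}\Big). \tag{11}$$

These lattices allow $g_+=g_-$, so the entangled readout with $\varepsilon=\delta/r$ uses $NZ=(r/\pi\Delta)\ln^2(36r/\delta)$. It is thus optimal up to a constant for fixed $r$ and $\delta$. Over all gapped lattices, Eq. (7) matches the dependence of (11) on both $r$ and $\Delta$ up to logarithms.

In summary, a ramped probe converts the winding number of a disordered chiral chain into a photon count obtained in one run, at nearly the least possible cost. A perturbation of norm $\eta$ that breaks chiral symmetry or distorts the ramp changes each photon's output state by at most $\eta Z$.

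These results are analytical and hold within the lossless coupled-mode model; we report no experiment or simulation. A finite chip must be wider than the light cone, and the final probe coupling must exceed $g_+$. For the clean SSH lattice one can take $g_+=|J_2^2-J_1^2|^{1/2}$, which is small near the transition. It remains open whether the logarithms in Eq. (7) can be removed, and whether strong invariants in higher dimensions admit a similar readout.

## Methods

**The relationship between the winding number and the modes at the cut:** Let $Q$ project onto the $b$ sites outside $S$. The gap makes $D$ invertible, so $K=D^{-1}\ell^2(S)=\ker QD$ has dimension $r$. No site in the range of $Q$ is coupled across the cut, so

$$QD\Theta=\Theta QD .$$

Hence $\Theta K\subset K$. This gives $K=K_L\oplus K_R$ with $K_R=\Theta K$, and shows that the projector $P_K$ onto $K$ commutes with $\Theta$.

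The space $K_R$ is the kernel of $D_R=Q\Theta D\Theta$, regarded as a map from the right-hand $a$ sites to the right-hand $b$ sites outside $S$. This map is onto: for $f$ in its target space, $u=\Theta D^{-1}f$ satisfies $D_Ru=f$. So $\dim K_R$ is the index of $D_R$. Since $D_R$ is obtained from $\Theta D\Theta$ by deleting $r_+$ rows, its index is $\nu+r_+$. This proves Eq. (4).

**The exact solution of the exponential ramp:** Here we assume only that $H$ is injective and that $F=H^{-1}V$ exists. We measure energies in units of $\kappa$ and shift $z$ so that $g=e^z$. Define the $r\times r$ matrices

$$M(s)=V^\dagger(H^2+s^2)^{-1}V,\qquad M(0)=F^\dagger F .$$

The range of $V$ lies on the $b$ sites, that of $F$ lies on the $a$ sites, and $H$ exchanges the sublattices. For $\operatorname{Re}s>0$ this gives

$$V^\dagger(is-H)^{-1}V=-isM(s),\qquad F^\dagger(is-H)^{-1}V=-M(s).$$

Substitution then shows that Eq. (3) is solved by

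$$w=\sum_{n\ge0}g^{2n}c_n,\qquad \psi=\sum_{n\ge0}g^{2n+1}\big[i(2n+1)-H\big]^{-1}Vc_n,$$

$$c_{n+1}=-\frac{2n+1}{2n+2}\,M(2n+1)\,c_n,\qquad c_0=\xi .$$

The series converge for all $g$, because $\|M(2n+1)\|\le(2n+1)^{-2}$. They describe the ideal ramp with normalized probe input $\xi$. Put

$$y=-F^\dagger\psi=\sum_{n\ge0}g^{2n+1}M(2n+1)c_n .$$

Since $P_K=FM(0)^{-1}F^\dagger$, the population of $K$ is $\|M(0)^{-1/2}y\|^2$.

To sum the series, let $B(s)=s^2M(s)$. It is invertible for $\operatorname{Re}s>0$, because $\operatorname{Re}[s/(E^2+s^2)]>0$ for all real $E$. Also $\|B(s)-1\|\le2\|H\|^2/|s|^2$ for $|s|\ge2\|H\|$. Therefore the ordered product

$$\Lambda(s)=B(s)^{-1}B(s+2)^{-1}B(s+4)^{-1}\cdots$$

is analytic and invertible for $\operatorname{Re}s>0$. It tends to $1$ as $|s|\to\infty$ there, since $\sum_n|s+2n|^{-2}=O(1/|s|)$. The function

$$\Phi(s)=2^{-s}\,\Gamma(s/2)^{-2}\Lambda(s)$$

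satisfies $\Phi(s+2)=M(s)\Phi(s)$. With $v=\Phi(1)^{-1}\xi$, the recursion gives

$$M(2n+1)c_n=\frac{(-1)^n\,\Gamma(n+\frac12)}{\sqrt\pi\,n!}\,\Phi(2n+3)v .$$

Now define

$$Y(s)=\frac{\Gamma(\frac{1-s}2)\Gamma(\frac s2)}{2\sqrt\pi}\,\Phi(s+2)v=\frac{2^{-s-2}R(s)}{\sqrt\pi\,s}\,\Lambda(s+2)v,\qquad R(s)=\frac{\Gamma(\frac{1-s}2)}{\Gamma(1+\frac s2)} .$$

For $\operatorname{Re}s\ge-1/4$, the factor $\Lambda(s+2)$ is bounded, and the only poles of $Y$ are $s=0,1,3,5,\dots$. Stirling's formula gives $\|Y(c+it)\|=O(|t|^{-c-3/2})$, uniformly for $c$ in bounded intervals, so vertical contours can be shifted. We claim that

$$y=\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}Y(s)\,g^s\,ds .$$

Moving the contour to $\operatorname{Re}s=\frac12+2n$ produces the first $n$ terms of the series for $y$, because $\Gamma(\frac{1-s}{2})$ has residue $-2(-1)^m/m!$ at $s=2m+1$. The identity $R(s+2)=-4R(s)/[(s+1)(s+2)]$ bounds the remaining integral by $O(g^{2n}/(2n)!)$ at fixed $g$. This proves the claim.

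Moving the contour instead to $\operatorname{Re}s=-1/4$ picks up the pole at $s=0$ and gives $y=\Phi(2)v+O(g^{-1/4})$. Hence

$$p=\|A\xi\|^2,\qquad A=M(0)^{-1/2}\Phi(2)\Phi(1)^{-1}=\frac\pi2\,M(0)^{-1/2}\Lambda(2)\Lambda(1)^{-1}. \tag{12}$$

For isolated dimers, $M(s)=1/(\Delta^2+s^2)$. Euler's products give $\Lambda(1)=\cosh(\pi\Delta/2)$ and $\Lambda(2)=\sinh(\pi\Delta/2)/(\pi\Delta/2)$, so $A=\tanh(\pi\Delta/2)$. This is the case of equality in Eq. (5).

**The bound on the nonadiabatic error:** We first reduce to rational $M$. In the definition of $M$, round the spectrum of $H^2$ up to the next positive multiple of $1/m$. This preserves the gap. As $m\to\infty$, the matrices $M(s)$ converge for each $s\ge0$ by dominated convergence. The bounds $1\le B(s)^{-1}\le1+(\|H\|^2+1)/s^2$ hold uniformly in $m$ for $s>0$, so $A$ converges too.

We may therefore assume that $H^2$ has finite spectrum, and restrict it to the finite-dimensional invariant subspace generated by the range of $V$. The Schur complement formula gives

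$$M(s)^{-1}=s^2+C_0-\sum_j\frac{C_j}{s^2+\lambda_j^2},\qquad C_j\ge0,\quad\lambda_j\ge\Delta .$$

Here the $\lambda_j^2$ are the distinct eigenvalues of $H^2$ compressed to the orthogonal complement of the range of $V$.

Extend $\Phi$ meromorphically to the whole plane by $\Phi(s)=M(s)^{-1}\Phi(s+2)$, and define

$$T(s)=[\Phi(2-\bar s)v]^\dagger\,\Phi(s)v=[\Phi(2-\bar s)v]^\dagger M(s)^{-1}[\Phi(2+s)v].$$

Because $M(-\bar s)^\dagger=M(s)$, this meromorphic function satisfies $T(s+2)=T(s)$. In the strip $|\operatorname{Re}s|\le1$ the two bracketed factors in the last expression have no singularities, and $T$ has four properties.

(a) $T(0)=p$ and $T(\pm1)=\|\xi\|^2=1$.

(b) For real $|E|<\Delta$, $T(iE)\ge0$. Indeed, the two brackets coincide and $M(iE)>0$.

(c) The only possible poles are $s=\pm i\lambda_j$. Near them $T(s)=-\rho_j^\pm/(s^2+\lambda_j^2)+O(1)$, where
$$\rho_j^\pm=[\Phi(2\pm i\lambda_j)v]^\dagger C_j[\Phi(2\pm i\lambda_j)v]\ge0 .$$

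(d) As $|\operatorname{Im}s|\to\infty$, $T(s)\sim c\sin^2(\pi s/2)$ with $c=\|v\|^2/4\pi^2$. This follows from $\Lambda\to1$, $M(s)^{-1}\sim s^2$ and the reflection formula for $\Gamma$.

The function $\frac12[T(s)+T(-s)]$ is even and has period 2. It is therefore a meromorphic function $f$ of $\zeta=\sin^2(\pi s/2)$. Its poles lie at $\zeta=-\zeta_j$, where

$$\zeta_j=\sinh^2(\pi\lambda_j/2)\ \ge\ \zeta_\Delta=\sinh^2(\pi\Delta/2),$$

and $d\zeta/d(s^2)>0$ at these points. By (c), (d) and Liouville's theorem,

$$f(\zeta)=c\,\zeta+d-\sum_j\frac{R_j}{\zeta+\zeta_j},\qquad R_j\ge0,$$

with $d$ real by (a). Thus $f$ is concave on $(-\zeta_\Delta,\infty)$. By (a) and (b), $f(0)=p$, $f(1)=1$, and $f(-t)\ge0$ for $0<t<\zeta_\Delta$. Concavity gives

$$p\ \ge\ \frac{f(-t)+t\,f(1)}{1+t}\ \ge\ \frac t{1+t}.$$

Letting $t\to\zeta_\Delta$ yields $p\ge\tanh^2(\pi\Delta/2)$. Restoring $\kappa$ gives Eq. (5).

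**The finite ramp and the three readouts:** For every $g$, the states $(\psi,w)=(-gF\xi,\xi)$ are annihilated by the generator of Eq. (3). Let $\Pi(z)$ project onto these dark states. It tends to the probe projector $P_0$ as $z\to-\infty$ and to $P_K$ as $z\to+\infty$.

Write the singular values of $F$ as $1/\mu_j$. In the singular basis, the dark states rotate in mutually orthogonal planes through angles $\arctan(g/\mu_j)$. Hence

$$\|\partial_z\Pi\|\le\kappa\min(g/g_-,\,g_+/g).$$

Let $U(z)$ be the propagator from $z=0$, and set $\tilde\Pi=U^\dagger\Pi U$. Since $\Pi$ commutes with the generator, $\|\partial_z\tilde\Pi\|=\|\partial_z\Pi\|$. So $\tilde\Pi$ has norm limits $\tilde\Pi_\pm$ at $z\to\pm\infty$, both of rank $r$.

The ideal solutions at $z=0$ span the range of $\tilde\Pi_-$, and $\tilde\Pi_+$ measures their final population of $K$. Equation (5) therefore reads

$$\|(1-\tilde\Pi_+)\tilde\Pi_-\|\le\operatorname{sech}(\pi\Delta/2\kappa).$$

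Let the finite ramp run from $z_0$ to $z_1$, with propagator $W=U(z_1)U(z_0)^\dagger$. Integrating the derivative bound gives

$$\|P_0-\Pi(z_0)\|,\ \|\tilde\Pi(z_0)-\tilde\Pi_-\|\le\frac{g_0}{g_-},\qquad \|P_K-\Pi(z_1)\|,\ \|\tilde\Pi(z_1)-\tilde\Pi_+\|\le\frac{g_+}{g_1}.$$

Making these four replacements in $\|(1-P_K)WP_0\|$ proves Eq. (6). The stated parameters make each of its three terms at most $\sqrt\varepsilon/3$, and $Z=\kappa^{-1}\ln(g_1/g_0)$ gives Eq. (7).

Consequently the $r\times r$ matrix $G=P_KWP_0$ has all its squared singular values in $[1-\varepsilon,1]$. For $r=1$, together with Eq. (4), this is the first readout.

For the second readout, the time bins label the photons, and the input is the Slater determinant of the $r$ probes. Its overlap after evolution with the Slater determinant of $K$ has squared modulus $|\det G|^2\ge(1-\varepsilon)^r\ge1-r\varepsilon$. By Eq. (4), the latter state has exactly $\nu+r_+$ photons on the right.

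For the third readout, $\Theta$ commutes with $P_K$. The probability of a right exit is therefore $r^{-1}\operatorname{Tr}(\Theta GG^\dagger)$ plus a term in $[0,\varepsilon]$. The trace lies between $(1-\varepsilon)(\nu+r_+)$ and $\nu+r_+$. By Hoeffding's inequality, $N$ trials deviate from their mean by $1/(4r)$ or more with probability at most $2e^{-N/8r^2}$. Otherwise, for $\varepsilon=1/(4r)$, rounding $r$ times the observed frequency gives $\nu+r_+$.

**The transition signal of the clean lattice:** Take $J_1,J_2>0$ with $J_1\ne J_2$. At $J_1=J_2$, Eq. (8) follows from mirror symmetry. Integration over the Brillouin zone gives

$$M(s)=\big[(s^2+(J_2-J_1)^2)(s^2+(J_1+J_2)^2)\big]^{-1/2}.$$

This is the geometric mean of two dimer functions. Equation (12) then shows that $p$ equals the modulus of the right-hand side of Eq. (8).

It remains to account for the light outside $K$. Removing $b_0$ leaves two half-chains. Let $m_R$ and $m_L$ be their spectral measures in the vectors $J_2|a_1\rangle$ and $J_1|a_0\rangle$, and let $\Sigma_{R,L}(E)=\int dm_{R,L}(E')/(E-E')$. Removing one more site from either half gives a copy of the other, so

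$$\Sigma_R(E-\Sigma_L)=J_2^2,\qquad \Sigma_L(E-\Sigma_R)=J_1^2 .$$

Subtraction gives $\Sigma_R-\Sigma_L=(J_2^2-J_1^2)/E$. Thus $m_R-m_L$ is a point mass of weight $J_2^2-J_1^2$ at $E=0$.

Both halves are driven by the same amplitude $\psi_{b_0}(z)$. Their populations at distance $z$ are

$$\int dm_{R,L}(E)\,\Big|\int_{-\infty}^ze^{iEz'}\psi_{b_0}(z')\,dz'\Big|^2,$$

so their difference is $(J_2^2-J_1^2)\,|\int_{-\infty}^z\psi_{b_0}dz'|^2$. The space $K$ is spanned by the zero mode of the half attached by the stronger bond, and this mode has weight $|J_2^2-J_1^2|$ in the corresponding measure. The difference is therefore $\operatorname{sgn}(J_2-J_1)$ times the population of $K$, which proves Eq. (8).

**The readout without a spectral gap:** For $\gamma>0$, the equation $D\varphi=|b_0\rangle$ is solved by

$$\varphi_x=0\ \ (x\le0),\qquad \varphi_1=1/J_{2,0},\qquad \varphi_{x+1}=-(J_{1,x}/J_{2,x})\,\varphi_x\ \ (x\ge1).$$

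By Birkhoff's ergodic theorem, this solution decays exponentially in almost every sample. For $\gamma<0$ the mirror construction gives a solution on the left. The same theorem shows that nonzero solutions of $Du=0$ or $D^\dagger u=0$ grow in one direction, so $H$ is injective. Equation (12) and the finite-ramp estimates therefore apply.

Set $\kappa=1$ and round the spectrum as before. The scalar function $M$ then has interlacing poles and zeros:

$$M(s)=\frac{\prod_{j<n}(s^2+\lambda_j^2)}{\prod_{j\le n}(s^2+E_j^2)},\qquad 0<E_1<\lambda_1<E_2<\dots<E_n .$$

Euler's products turn Eq. (12) into

$$p=\frac{\prod_{j\le n}\tanh^2(\pi E_j/2)}{\prod_{j<n}\tanh^2(\pi\lambda_j/2)}=\frac{M(1)}{M(0)}\,\frac{\prod_{j\le n}h(E_j)}{\prod_{j<n}h(\lambda_j)},$$

where $h(E)=(1+E^{-2})\tanh^2(\pi E/2)$. This function decreases to $1$, because

$$(\ln h)'=\frac{2\pi}{\sinh\pi E}-\frac2{E(1+E^2)}\le0,$$

as follows from $\sinh\pi E\ge\pi E(1+\pi^2E^2/6)$. Interlacing now gives $p\ge M(1)/M(0)$, and this inequality survives removal of the rounding. It is the inequality in Eq. (9). The limit $\kappa\to0$ follows by dominated convergence, since $H$ has no kernel.

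**The lower bounds on the cost of detection:** Two states that can be distinguished with failure probability at most $\delta$ have root fidelity at most $2\sqrt{\delta(1-\delta)}$, by the Fuchs–van de Graaf inequality.

For Eq. (10), write $q=J+(J-\Delta)e^{ik}$ and $q'=(J-\Delta)+Je^{ik}$. These have the same modulus $E(k)$. A photon injected at an $a$ site evolves into $(\cos Ez,\,-i\sin Ez\;q/E)$ in the first lattice, and into the same expression with $q'$ in the second. The overlap $o$ of these states obeys

$$1-\operatorname{Re}o=\int\frac{dk}{2\pi}\,\sin^2(Ez)\,\frac{|q-q'|^2}{2E^2}\ \le\ \Delta^2\int\frac{dk}{2\pi}\,\frac{1-\cos k}{E^2}=\frac\Delta J .$$

Injection at a $b$ site gives the same bound.

Root fidelity is multiplicative under tensor products, additive over the branches of a classical record, and does not decrease under quantum operations. Each further photon, however its site and distance are chosen, therefore multiplies it by at least $1-\Delta/J$. Hence $(1-\Delta/J)^N\le2\sqrt{\delta(1-\delta)}$, which is Eq. (10).

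For Eq. (11) we use the adversary method [21]. Let $\sigma\in\{0,1\}^r$ specify the phases of the $r$ chains, so that $\nu=\sum_j\sigma_j$. Let $\sigma^j$ denote $\sigma$ with its $j$th entry flipped. Defer all measurements to the end, let $\Psi_\sigma(z)$ be the purified state of the protocol, and set

$$\Omega(z)=2^{-r}\sum_\sigma\sum_{j=1}^r\langle\Psi_\sigma|\Psi_{\sigma^j}\rangle .$$

Initially $\Omega=r$. Since $\sigma$ and $\sigma^j$ have different winding numbers, a successful protocol has $|\Omega(Z)|\le2r\sqrt{\delta(1-\delta)}$.

The controls cancel in the derivative of each overlap. The remaining Hamiltonian difference acts only on chain $j$, with one-photon norm at most $2\Delta$. If $n_j(\sigma)$ is the mean photon number in that chain, the Cauchy–Schwarz inequality gives

$$\big|\partial_z\langle\Psi_\sigma|\Psi_{\sigma^j}\rangle\big|\le2\Delta\sqrt{n_j(\sigma)\,n_j(\sigma^j)}\le\Delta\big[n_j(\sigma)+n_j(\sigma^j)\big].$$

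Summing and using $\sum_jn_j(\sigma)\le N$ gives $|\partial_z\Omega|\le2\Delta N$. Integration over the distance $Z$ proves Eq. (11).
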